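# The unramified Brauer group of a fibration in twisted flag varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kresch and Tschinkel computed the Brauer group of an involution surface bundle over a rational surface over an algebraically closed field. We give a finite formula in terms of ramification data for any twisted flag variety as fibre, a base of any dimension, and any ground field. No model of the total space is needed. Over an algebraically closed field we determine the largest codimension in which the boundary of the base imposes conditions. We also answer a question of Auel, Böhning, von Bothmer and Pirutka.

## 1. Introduction

Let $K=k(S)$ and let $W$ be a smooth projective $K$-variety. We want to compute $\mathrm{Br}_{nr}(K(W)/k)$ from data on $S$. Following Artin and Mumford [AM], formulas are known in these cases.

* **Rational surfaces, $k$ algebraically closed.** The fibre may be a conic (Colliot-Thélène, see [P1, Thm. 3.13]), a quadric surface (Pirutka [P1]), or an involution surface (Kresch–Tschinkel [KT]). For many cubic surface bundles, Pirutka [P2] computes a subgroup.
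* **Rational surfaces, any $k$ of characteristic $\neq2$.** Li [Li] treats conics.
* **Threefolds, $k$ algebraically closed.** Conics are treated in [ABBP], under restrictions on the base and the discriminant. Xu [Xu] gives a lower bound for Severi–Brauer surfaces.

For products of Severi–Brauer varieties, Loughran [Lo, Thm. 2.11] gives a description in any dimension, with infinitely many valuative conditions.

This paper proves the following.

* Theorem A is a finite formula for all twisted flag varieties, in all dimensions, over all fields. In characteristic $0$ there is no further hypothesis. In characteristic $p$ we treat only prime-to-$p$ torsion, as does [KT], and we assume tame ramification along a normal crossing divisor.
* Theorem B shows that, for $k$ algebraically closed and $\dim S\ge2$, only strata of codimension at most $\min(\rho+1,\dim S-1)$ matter. Here $\rho$ is the geometric Picard rank of $W$. The bound is sharp.
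* Theorems C and D give closed forms for involution surfaces and for $\rho=1$. The main theorem of [KT] is Theorem C for a rational surface over an algebraically closed field.
* Section 8 shows that the rule of [KT] fails for other flag varieties, and answers the question in [ABBP, Rem. 2.7] negatively.

The idea of testing Brauer classes on subgroups with two generators is Bogomolov's [Bo]. See [LA] and [KT2] for its development for quotients by finite groups.

## 2. Statements

Let $p$ be the characteristic exponent of $k$. A prime on a group denotes its prime-to-$p$ part. Let $\mu$ be the group of roots of unity of order prime to $p$. We fix a compatible system of primitive roots, which identifies $\mu$ with $(\mathbb Q/\mathbb Z)'$ as an abstract group.

We write $\mathrm{Br}_{nr}(E/k)$ for the classes in $\mathrm{Br}(E)'$ with zero residue at every discrete valuation trivial on $k$. It equals $\mathrm{Br}(X)'$ for any smooth proper model $X$ of $E$.

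### The fibre

Let $W$ be a *twisted flag variety* over $K$, that is, the variety of parabolic subgroups of a given type in a semisimple $K$-group. The group $\mathrm{Pic}(W_{K^s})$ has a basis $\Omega$ of fundamental weights, which the Galois group permutes. Put $\rho=|\Omega|$, and let $L=\prod L_j$ be the étale $K$-algebra corresponding to $\Omega$.

Each $\omega\in\Omega$ has an obstruction to descending to a line bundle, lying in the Brauer group of its field of definition. These obstructions, the classes of the Tits algebras, form an element $b\in\mathrm{Br}(L)$. Let $\beta=(\beta_j)$ be its prime-to-$p$ part. For an involution surface with $p\ne2$, $(L,\beta)$ is the pair used in [KT].

The module $\mathrm{Pic}(W_{K^s})$ is a permutation module, and $\mathrm{Br}(W_{K^s})'=0$. The Hochschild–Serre sequence therefore shows that $\mathrm{Br}(K)'\to\mathrm{Br}(W)'$ is onto, with kernel
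$$\mathrm{Am}=\langle \mathrm{cor}_{L_j/K}\,\beta_j\rangle_j$$
(see [MT]). By purity, $\mathrm{Br}_{nr}(K(W)/k)\subset \mathrm{Br}(W)'$. Hence
$$\mathrm{Br}_{nr}(K(W)/k)=\mathcal B/\mathrm{Am},\qquad \mathcal B=\{\alpha\in \mathrm{Br}(K)':\alpha_{K(W)}\text{ is unramified}\}.$$

### The base

Let $S$ be a smooth proper model of $K$, of dimension $d$. Let $D=\bigcup D_i$ be a simple normal crossing divisor with smooth intersections, and put $U=S\smallsetminus D$. We assume throughout:

> $L$ extends to a finite étale cover $T\to U$, tame along $D$, and $\beta\in\mathrm{Br}(T)$.

In characteristic $0$ such a pair $(S,D)$ always exists, by Hironaka's theorem. Tameness is automatic if $p>\rho$.

A *stratum* is an irreducible component of an intersection of one or more $D_i$. We identify it with its generic point. Put $M=nm$, where $n$ is the order of $\beta$ and $m$ is the least common multiple of the ramification indices of $L$ along $D$.

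### Local groups

For $x\in D$, let $J_x=\{i:x\in D_i\}$, and choose local equations $t_i$ of the $D_i$ for $i\in J_x$. Put $V_x=\mathrm{Spec}\,\mathcal O^h_{S,x}[1/\prod t_i]$. Let $\widetilde V_x$ be obtained by passing to the strict henselization and adjoining all prime-to-$p$ roots of the $t_i$. Its Galois group over $V_x$ is an extension
$$1\to I_x\to\Pi_x\to G_{\kappa(x)}\to1 .$$
The group $I_x$ is a free $\widehat{\mathbb Z}'$-module on the standard inertia generators $\sigma_i$, $i\in J_x$. For $\sigma\in I_x$ and $\varphi\in\Pi_x$ we have $\varphi\sigma\varphi^{-1}=\sigma^{q(\varphi)}$, where $q$ is the cyclotomic character. Write
$$\sigma_a=\prod\sigma_i^{a_i},\qquad \varepsilon(\varphi)=\frac{q(\varphi)-1}{2}\in\widehat{\mathbb Z}'.$$

By Abhyankar's lemma, $\widetilde V_x$ splits $T$. Thus $\Pi_x$ acts on $\Omega$; let $\Pi_\omega$ be the stabilizer of $\omega$.

By purity, the prime-to-$p$ cohomology of a strictly local normal crossing complement is generated by the Kummer classes of the $t_i$. So $H^{r}(\widetilde V_x,\mu)=0$ for $r>0$. Finite subcovers of $\widetilde V_x$ have torsion Picard group. It follows that $\alpha\in\mathrm{Br}(U)'$ defines a class in $H^2(\Pi_x,\mu)$, and that $\beta$ defines classes $\beta_\omega\in H^2(\Pi_\omega,\mu)$ compatible under conjugation.

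Let $H\subset \Pi_x$ be closed and $\gamma\in H^2(H,\mu)$. Represent $\gamma$ by a profinite extension of $H$ by some $\mu_N$. For $\sigma\in H\cap I_x$ and $\varphi\in H$, choose lifts and set
$$\gamma(\sigma,\varphi)=\tilde\varphi\,\tilde\sigma^{1/q(\varphi)}\,\tilde\varphi^{-1}\tilde\sigma^{-1}\in\mu .\tag{1}$$
We write these values additively. Section 4 identifies them with values of residues.

**Definition.** Let $\sigma\in I_x$ and $\varphi\in\Pi_x$. For $\omega\in\Omega$, let $e\ge1$ be minimal with $\sigma^e\omega=\omega$. Let $f\geq 1$ be minimal with $\varphi^f\omega=\sigma^j\omega$ for some $0\le j<e$. The pair $(\sigma,\varphi)$ is *split* if
$$\beta_\omega(\sigma^e,\sigma^{-j}\varphi^f)=0\quad\text{for all }\omega\in\Omega.\tag{2}$$

### The formula

Let $D_i^\circ=D_i\smallsetminus\bigcup_{j\ne i}D_j$. For $x\in D_i$, the quotient $\Pi_x/\overline{\langle\sigma_i\rangle}$ is the analogous local group of $D_i$ at $x$. So a class $\chi_i\in H^1(D_i^\circ,(\mathbb Q/\mathbb Z)')$ defines a character $\chi_{i,x}$ of $\Pi_x$. For a tuple $\chi=(\chi_i)$, put
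$$\chi_{x,a}(\varphi)=\sum_{i\in J_x}a_i\chi_{i,x}(\varphi)+\varepsilon(\varphi)\sum_{i<j}a_ia_j\,\chi_{i,x}(\sigma_j).\tag{3}$$
The second term vanishes if $\mu\subset k$.

Let $\mathcal C$ be the group of tuples satisfying the following two conditions.

* **(R)** $\chi_{i,z}(\sigma_j)+\chi_{j,z}(\sigma_i)=0$ for each stratum $z$ with $J_z=\{i,j\}$.
* **(T)** $\chi_{z,a}(\varphi)=0$ for each stratum $z$, each $a\in\{1,\dots,M\}^{J_z}$, and each $\varphi\in\Pi_z$ such that $(\sigma_a,\varphi)$ is split.

**Theorem A.** *The group $\mathcal C$ is finite and killed by $M$. We have $\mathrm{Br}_{nr}(K(W)/k)=\mathcal B/\mathrm{Am}$ with $\mathcal B\subset\mathrm{Br}(U)'$, and there is an exact sequence*
$$0\to\mathrm{Br}(S)'\to\mathcal B\xrightarrow{\ (\partial_{D_i})\ }\mathcal C\to H^3(S,\mu),$$
*whose last arrow is the Gysin map. In particular, if $\mathrm{Br}(S)'=H^3(S,\mu)=0$, then $\mathrm{Br}_{nr}(K(W)/k)\cong\mathcal C/\mathrm{Am}$.*

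The conditions (T) in codimension one confine $\chi$ to a finite group. On that group, (R) and (T) amount to finitely many linear equations.

**Theorem B.** *If $\mu\subset k$, Theorem A remains true when (T) is imposed only on strata of codimension at most $\rho+1$. If $k$ is algebraically closed and $d\ge2$, codimension at most $\min(\rho+1,d-1)$ suffices. Over $\mathbb C$, this last bound is sharp for all $\rho\ge1$ and $d\ge2$.*

Now let $W$ be an involution surface and $p\ne2$. For a discrete valuation $v$ of $K$ trivial on $k$, put
$$N_v=\langle \mathrm{cor}_{\kappa(w)/\kappa(v)}\partial_w\beta\ :\ w\text{ a place of }L\text{ over }v\rangle\subset H^1(\kappa(v),\mathbb Z/2).$$

Blowing up an intersection of two branch components of $L/K$ creates a component that is not a branch component. So we may assume the branch components are disjoint. Let $\mathcal V$ be the following finite set of monomial valuations:

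* for each stratum, the valuation with weights $(1,\dots,1)$;
* for each stratum of codimension $\geq2$ in a branch component, the valuation with weight $2$ on that component and weight $1$ on the others.

**Theorem C.** *For an involution surface, with $k$ and $d$ arbitrary and $p\neq2$,*
$$\mathcal B=\{\alpha\in\mathrm{Br}(U)':\partial_v\alpha\in N_v\text{ for all }v\in\mathcal V\}.$$
*If $k$ is algebraically closed and $d\geq2$, only strata of codimension at most $\min(3,d-1)$ are needed.*

For a rational surface over an algebraically closed field, only the curves $D_i$ remain. The Brauer group is then the subgroup of $\bigoplus N_{D_i}$ defined by (R), modulo $\mathrm{Am}$. This is the group $\ker(\mathcal P/\mathcal Q\to\mathcal R)/\mathcal S$ of [KT].

**Theorem D.** *Suppose $\rho=1$; for example, $W$ is a Severi–Brauer variety. Let $\gamma_i=\partial_{D_i}\beta$ have order $n_i$. For a stratum $z$ with $J_z=\{i,j\}$, put $n_z=\gcd(\mathrm{ord}\,\gamma_{i,z},\mathrm{ord}\,\gamma_{j,z})$. Then, for any $k$ and $d$,*
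$$\mathcal C\cong\Big\{(x_i)\in\bigoplus\mathbb Z/n_i\ :\ x_i\equiv x_j \pmod{n_z}\text{ for all such }z\Big\},\qquad \chi_i=x_i\gamma_i .$$

## 3. Reduction to local fields

A field is *quasi-finite* if it is perfect with absolute Galois group $\widehat{\mathbb Z}$. Let $F=\kappa((\pi))$ with $\kappa$ quasi-finite. We use the following facts from [Se, Ch. XIII]:

* $\mathrm{Br}(\mathcal O_F)=0$.
* Evaluating the residue at a generator of $G_\kappa$ gives $\mathrm{Br}(F)\cong\mathbb Q/\mathbb Z$.
* Restriction multiplies this invariant by the degree, and corestriction preserves it.
* Index equals exponent.

A *test field* is such an $F$, with an embedding $K\subset F$, whose valuation is trivial on $k$. We write $\beta_F\in\mathrm{Br}(L\otimes_KF)$ for the image of $\beta$.

**Lemma 3.1.** *For any field $\kappa_0$ and any $g\in G_{\kappa_0}$, there is a quasi-finite extension $\kappa/\kappa_0$ such that a topological generator of $G_\kappa$ maps to $g$.*

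*Proof.* Extend $g$ to $\bar\kappa_0(x_{r,i}:r\ge1,\ i\in\mathbb Z/r)$ by $x_{r,i}\mapsto x_{r,i+1}$, and then to an algebraic closure. The fixed field $\kappa$ is perfect, and $g$ generates $G_\kappa$ topologically. The element $x_{r,0}$ has degree $r$ over $\kappa$, so $G_\kappa=\widehat{\mathbb Z}$. ∎

The next proposition is essentially known; compare [BCS] in characteristic $0$. We give a proof valid in all characteristics.

**Proposition 3.2.** *A twisted flag variety $W$ over $F=\kappa((\pi))$, with $\kappa$ quasi-finite, has an $F$-point if and only if $b=0$.*

*Proof.* A rational point kills the obstructions to descending line bundles, so it forces $b=0$.

For the converse we use a theorem of Bruhat and Tits ([BT]; see also [Pr, Thm. 6.3]). Over a complete discretely valued field with perfect residue field of dimension $\le1$, every anisotropic absolutely almost simple group has type $A$.

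We first show that outer type $A$ does not occur over a finite extension $E$ of $F$. A simply connected group of that type is $SU(A,\tau)$, where $A$ has degree $\ge3$ over a separable quadratic extension of $E$ and $\mathrm{cor}\,[A]=0$. Corestriction is injective, so $A$ is split. The group is therefore that of a hermitian form $h=\langle c_1,\dots,c_r\rangle$ with $r\ge3$ and $c_i\in E$.

If $p\ne2$, the quadratic form $h(y,y)$ has dimension $\geq6$. It is isotropic by Springer's theorem, since ternary forms over the residue field are isotropic. If $p=2$, then $[E:E^2]=2$, so $\sum c_iy_i^2$ has a nontrivial zero over $E$. In both cases the group is isotropic.

Now let $W$ be homogeneous under the simply connected group $G$, and view $\Omega$ as a set of vertices of its Dynkin diagram. Let $P_0$ be a minimal parabolic $F$-subgroup, and let $H$ be the derived group of a Levi subgroup of $P_0$. Then $H$ is simply connected and anisotropic, and its diagram is a Galois-stable subdiagram $\Sigma_0$. If $\Omega\cap\Sigma_0=\emptyset$, the unique parabolic of the type of $W$ containing $P_0$ is an $F$-point.

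Otherwise take $\omega\in\Omega\cap\Sigma_0$. By the above, over the field of definition of $\omega$, it is the $i$-th vertex of a factor $SL_1(A)$ of $H$, with $A$ a division algebra and $0<i<\deg A$.

A Borel subgroup of $H$ determines a Borel subgroup of $G$ inside $P_0$, and hence a point of $W$. This gives an $F$-morphism from the Borel variety of $H$ to $W$. It pulls $\omega$ back to the fundamental weight $\omega$ of $H$. The obstruction of the latter is $\pm i[A]$ (see [MT]), which is nonzero because $A$ has exponent $\deg A$. Obstructions are compatible with pullback, so $b\ne0$. ∎

**Proposition 3.3.** *A class $\alpha\in\mathrm{Br}(K)'$ lies in $\mathcal B$ if and only if $\alpha_F=0$ for every test field $F$ with $\beta_F=0$.*

*Proof.* Suppose $\alpha_{K(W)}$ has nonzero residue at a valuation with completion $\kappa_0((\pi))$. Choose $g\in G_{\kappa_0}$ on which the residue is nonzero, and take $\kappa$ from Lemma 3.1. The test field $F=\kappa((\pi))$ contains $K(W)$, so $\beta_F=0$. By construction $\alpha_F\ne0$.

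Conversely, let $\alpha\in\mathcal B$ and $\beta_F=0$. Passing to $F^{1/p^N}$ for large $N$ kills the $p$-part of $b_F$ and is injective on $\mathrm{Br}(F)'$. So we may assume $b_F=0$. Then $W$ has an $F$-point, by Proposition 3.2.

Take étale coordinates $y_1,\dots,y_r$ vanishing at this point, and let $F_1=\kappa(u_1,\dots,u_r)((\pi))$. By Hensel's lemma, for large $N$ there is an $F_1$-point with $y_i=\pi^Nu_i$. The $u_i$ are algebraically independent over $F$, so this point gives a $K$-embedding $K(W)\subset F_1$. Hence $\alpha_{F_1}$ has zero residue. Characters of $G_\kappa$ inject into those of $G_{\kappa(u)}$, so $\alpha_F=0$. ∎

## 4. Proof of Theorem A

For a complete discretely valued field $F_0\supset k$ with valuation trivial on $k$, let $\Pi_{F_0}$ be its tame Galois group and $s$ the standard generator of tame inertia. Definition (1) also applies to $H^2(\Pi_{F_0},\mu)=\mathrm{Br}(F_0)'$.

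**Lemma 4.1.** *The pairing (1) is well defined, additive in $\gamma$, and compatible with pullback. Moreover:*

1. *$\gamma(\sigma,\cdot)$ is a continuous character, and $\gamma(\sigma^c,\varphi)=c\,\gamma(\sigma,\varphi)$.*
2. *$\gamma(\sigma\tau,\varphi)=\gamma(\sigma,\varphi)+\gamma(\tau,\varphi)+\varepsilon(\varphi)\gamma(\sigma,\tau)$.*
3. *For $\gamma\in\mathrm{Br}(F_0)'$, the character $\gamma(s,\cdot)$ is the residue of $\gamma$, with a suitable global sign convention.*

*Proof.* The preimage $\tilde I$ of the inertia group in the extension is a central extension of order prime to $p$. Put $\theta_\varphi(y)=\tilde\varphi y^{1/q(\varphi)}\tilde\varphi^{-1}$ for $y\in\tilde I$. This does not depend on $\tilde\varphi$. It satisfies $\theta_{\varphi\psi}=\theta_\varphi\theta_\psi$, commutes with powers, and commutes with multiplication by $\mu_N$. Since $\theta_\varphi(\tilde\sigma)=\gamma(\sigma,\varphi)\tilde\sigma$, we obtain well-definedness and part 1. Additivity follows from the Baer sum, and compatibility with pullback is clear.

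For part 2, put $\delta=\gamma(\sigma,\tau)=\tilde\tau\tilde\sigma\tilde\tau^{-1}\tilde\sigma^{-1}$, $q=q(\varphi)$ and $u=1/q$. We have
$$(\tilde\sigma\tilde\tau)^u=\delta^{u(u-1)/2}\tilde\sigma^u\tilde\tau^u.$$
After conjugation by $\tilde\varphi$, the correction term is $\frac{u-1}2\delta$. Now $\tilde\varphi$ acts on $\delta$ by $q$, as on any root of unity, and by $q^2$, as on any commutator in $\tilde I$. So $(q-1)\delta=0$, which gives $\frac{u-1}{2}\delta=\varepsilon(\varphi)\delta$.

For part 3, the residue is, up to sign, the Hochschild–Serre map that sends an extension to the torsor of its splittings over inertia. A splitting is a lift of $s$, and $\varphi$ acts on such lifts by $\theta_\varphi$. ∎

**Lemma 4.2.** *Whether $(\sigma,\varphi)$ is split depends on $\sigma$ only modulo $I_x^M$. Every pair $(1,\varphi)$ is split.*

*Proof.* The group $I_x^m$ acts trivially on $\Omega$. Multiplying $\sigma$ by an $M$-th power therefore preserves $e,f,j$. It changes both arguments in (2) by $n$-th powers of elements of $I_x\cap\Pi_\omega$. Since $n\beta=0$, Lemma 4.1 shows that the value is unchanged. The second assertion is clear. ∎

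For a test field $F=\kappa((\pi))$, a *standard pair* is a pair $(s,g)$ where $g\in\Pi_F$ lifts a generator of $G_\kappa$.

**Lemma 4.3.** *Let $x\in D$ and $\alpha\in\mathrm{Br}(U)'$.*

1. *A test field $F$ whose valuation $v$ has centre $x$ gives a map $\Pi_F\to\Pi_x$. It sends a standard pair to some $(\sigma_a,\varphi)$, with $a_i=v(t_i)>0$.*
2. *Let $0\ne a\in\mathbb Z_{\ge0}^{J_x}$ and $\varphi\in\Pi_x$. There are a test field $F$ and a map $\mathrm{Spec}\,F\to V_x$ over $S$ sending a standard pair to $(\sigma_a,\varphi)$. On $K$, this field induces the monomial valuation with weights $a$. Its centre is the generic point of the component of $\bigcap_{a_i>0}D_i$ through $x$.*
3. *In both cases, $\beta_F=0$ if and only if $(\sigma_a,\varphi)$ is split, and $\alpha_F=0$ if and only if $\alpha(\sigma_a,\varphi)=0$.*
4. *If $\chi_i=\partial_{D_i}\alpha$, then $\alpha(\sigma_a,\varphi)=\chi_{x,a}(\varphi)$.*

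*Proof.* 1. The local map $\mathcal O_{S,x}\to\mathcal O_F$ extends to the henselization, giving $\mathrm{Spec}\,F\to V_x$. Inertia maps into $I_x$, so wild inertia maps trivially. The action on roots of the $t_i$ shows that $s\mapsto\sigma_a$.

2\. By Cohen's theorem, $\widehat{\mathcal O}_{S,x}=A[[t_i:a_i>0]]$. Here $A$ is a power series ring over $\kappa(x)$ whose variables include the $t_i$ with $a_i=0$. Put $\kappa_0=\mathrm{Frac}(A)(u_i:a_i>0)$, and embed $\widehat{\mathcal O}_{S,x}$ in $F_0=\kappa_0((\pi))$ by $t_i\mapsto u_i\pi^{a_i}$. This induces the stated valuation, and $s\mapsto\sigma_a$.

We claim that $\Pi_{F_0}\to\Pi_x$ is onto. For any finite separable extension $\kappa_1/\kappa(x)$, the algebra $F_0\otimes_{\kappa(x)}\kappa_1$ is a field. In this field the $t_i$ are independent modulo $N$-th powers for every $N$, because their leading coefficients are distinct variables. Kummer theory proves the claim.

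Lift $\varphi$ to $\Pi_{F_0}$, and apply Lemma 3.1 to its image in $G_{\kappa_0}$. The field $F=\kappa((\pi))$ has the same tame inertia as $F_0$, so it has the required standard pair.

3\. The assertion on $\alpha$ follows from Lemma 4.1(3). The factors of $L\otimes F$ correspond to the $\Pi_F$-orbits on $\Omega$. For the factor belonging to $\omega$, a standard pair is $(s^e,s^{-j}g^f)$. Apply Lemma 4.1(3) to each factor.

4\. In the construction of part 2, take $a$ to be the $i$-th basis vector. Then $F_0$ has ramification index one over the valuation of $D_i$, so the residue of $\alpha_{F_0}$ is the pullback of $\chi_i$. Surjectivity of $\Pi_{F_0}\to\Pi_x$ gives $\alpha(\sigma_i,\cdot)=\chi_{i,x}$. Now apply Lemma 4.1(1) and (2) repeatedly. ∎

Fix $\alpha\in\mathrm{Br}(U)'$. Call a pair $(\sigma,\varphi)$ *bad* if it is split and $\alpha(\sigma,\varphi)\ne0$. Applying part 2 of the lemma and then part 1 gives the following.

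> $(\ast)$ A bad pair $(\sigma_a,\varphi)$ at any $x\in D$, with all $a_i\geq0$, yields a bad pair with positive weights at a stratum of codimension $\#\{i:a_i>0\}$.

*Proof of Theorem A.* If a test field $F$ has centre in $U$, then $\beta_F$ comes from $\mathrm{Br}(T\times_U\mathcal O_F)=0$. Apply Lemma 3.1 to the completions of $K$ at the prime divisors of $U$. Proposition 3.3 then shows that elements of $\mathcal B$ have zero residue at those divisors. By purity, $\mathcal B\subset\mathrm{Br}(U)'$.

Let $\alpha\in\mathrm{Br}(U)'$, with residues $\chi$. It vanishes on every test field centred in $U$. By Proposition 3.3, Lemma 4.3 and $(\ast)$, it lies in $\mathcal B$ exactly when no stratum carries a bad pair with positive weights. By Lemma 4.3(4), this is condition (T) with all positive weights allowed.

For any tuple, (T) at $D_i$ with $a=M$ says that $M\chi_i=0$, by Lemma 4.2. Given this, both (3) and splitness depend only on $a$ modulo $M$. So the weights $1,\dots,M$ suffice.

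Condition (T) at $D_i$ with $a=1$ forces $\chi_i$ to vanish on a fixed open subgroup. This subgroup consists of the $\varphi$ that fix $\Omega$ pointwise and are killed by all the characters $\beta_\omega(\sigma_i^e,\cdot)$. So $\chi$ lies in a finite group. For $\chi$ in this group and fixed $(z,a)$, both (3) and splitness are locally constant in $\varphi$. Hence there are only finitely many distinct equations.

It remains to identify the image of the residue map. We use the localization sequence
$$H^2(U,\mu)\to H^3_D(S,\mu)\to H^3(S,\mu).$$
By purity, removing the strata of codimension $\ge3$ does not change the middle group. Removing next the strata of codimension $2$ identifies it with
$$\ker\Big(\bigoplus_i H^1(D_i^\circ,(\mathbb Q/\mathbb Z)')\to\bigoplus_{\mathrm{codim}\,z=2}H^0(\kappa(z),(\mathbb Q/\mathbb Z)'(-1))\Big).$$
The arrow is the sum of residues, so this kernel is defined by (R). Finally, $H^2(U,\mu)\to\mathrm{Br}(U)'$ is onto, and the kernel of the residue map on $\mathrm{Br}(U)'$ is $\mathrm{Br}(S)'$. Imposing (T) gives the exact sequence. ∎

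## 5. Proof of Theorem B

Let $\alpha\in\mathrm{Br}(U)'\smallsetminus\mathcal B$. We must find a bad pair with positive weights at a stratum within the stated bound. Start with a bad pair $(\sigma,\varphi)$ at some stratum $z$.

Badness is an open condition on $\sigma$, and the positive integers are dense in $\widehat{\mathbb Z}'$. By $(\ast)$, to reach codimension at most $c$ it is enough to find a bad pair whose $\sigma$ has at most $c$ nonzero coordinates.

Since $\mu\subset k$, we have $q=1$. So $I=I_z$ is central and (1) is a commutator. On any closed abelian subgroup, commutators of lifts define an alternating bilinear form.

The stabilizer of $\omega$ in $\overline{\langle\sigma,\varphi\rangle}$ is topologically generated by $\sigma^e$ and $\sigma^{-j}\varphi^f$. So the pair is split exactly when, for each $\omega$, the form of $\beta_\omega$ vanishes on this stabilizer. In particular, splitness depends only on $\overline{\langle\sigma,\varphi\rangle}$ and passes to smaller subgroups.

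**The bound $\rho+1$.** Replacing $\sigma$ by a suitable primary component, we may assume that $\sigma$ lies in the pro-$\ell$ part $I_\ell$ of $I$ for some prime $\ell$. Write the abelian group $A=\overline{\langle I,\varphi\rangle}$ additively, and let $\Omega_1,\dots,\Omega_h$ be its orbits on $\Omega$. Along each orbit $\Omega_\nu$, the stabilizer $A_\nu$, the form $\beta_\nu$ on $A_\nu$, and the integers $e,f,j$ are constant.

Let $I^0$ be the kernel of the action of $I_\ell$ on $\Omega$. The group $I_\ell/I^0$ embeds in $\prod A/A_\nu$. It therefore needs at most $\sum(|\Omega_\nu|-1)=\rho-h$ generators.

For $\tau\in I^0$, replacing $\sigma$ by $\sigma+\tau$ preserves $e,f,j$. Since $\beta_\nu(\tau,\tau)=0$, it changes the value (2) on $\Omega_\nu$ by
$$\lambda_\nu(\tau)=e\,\beta_\nu(\tau,f\varphi-j\sigma)-j\,\beta_\nu(e\sigma,\tau).$$
It changes $\alpha(\sigma,\varphi)$ by $\lambda_0(\tau)=\alpha(\tau,\varphi)$.

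The maps $\lambda_0,\dots,\lambda_h$ are continuous characters of $I^0$. Let $I^1$ be their common kernel. Then $(\sigma+\tau,\varphi)$ is bad for every $\tau\in I^1$.

The finite $\ell$-group $I_\ell/I^1$ needs at most $(\rho-h)+(h+1)=\rho+1$ generators. By Nakayama's lemma, it is generated by at most $\rho+1$ of the standard basis vectors. So some element of $\sigma+I^1$ has at most $\rho+1$ nonzero coordinates.

**The bound $d-1$.** We need only treat a closed point $z$. As $k$ is algebraically closed, $\Pi_z=I=(\widehat{\mathbb Z}')^d$. Working one prime at a time, choose a matrix in $SL_2(\widehat{\mathbb Z}')$ that transforms $(\sigma,\varphi)$ into a pair whose $\sigma$ has first coordinate zero. This preserves both $\overline{\langle\sigma,\varphi\rangle}$ and $\alpha(\sigma,\varphi)$, so the new pair is bad.

**Sharpness.** Put $r+1=\min(\rho+1,d-1)$. Let $E$ be a complex elliptic curve and $0\ne\psi\in H^1(E,\mathbb Z/2)$. Take
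$$S=(\mathbb P^1)^{r+1}\times E\times\mathbb P^{d-r-2},\qquad D=\bigcup_{i=0}^r\{t_i\in\{0,\infty\}\},$$
where $t_0,\dots,t_r$ are the coordinates on the first factor. Let $W$ be the product of $(\mathbb P^1)^{\rho-r}$ with the conics of the classes $\beta_i=(\psi,t_0t_i)$, $1\le i\le r$. Let $\alpha=(\psi,t_0)$.

At a stratum, set $a_i=0$ if $t_i$ is a unit there. Then
$$\beta_i(\sigma_a,\varphi)=(a_0+a_i)\psi(\varphi),\qquad\alpha(\sigma_a,\varphi)=a_0\psi(\varphi).$$
A pair is bad exactly when $\psi(\varphi)\neq0$ and all of $a_0,\dots,a_r$ are odd. Such pairs occur in codimension $r+1$ and in no smaller codimension. ∎

## 6. Proof of Theorem C

**Necessity.** Let $\alpha\in\mathcal B$, let $v$ be a discrete valuation of $K$ trivial on $k$, and put $\psi=\partial_v\alpha$. For $g\in G=G_{\kappa(v)}$, Lemma 3.1 gives a test field $F_g\supset K_v$ with the same uniformizer $\pi$. By Proposition 3.3, $\beta_{F_g}=0$ implies $\psi(g)=0$.

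If $v$ is split or ramified in $L$, then $\beta_{F_g}=0$ exactly when all the $\partial_w\beta$ vanish on $g$. Hence $\psi\in N_v$.

Suppose $v$ is inert. Let $H\subset G$ be the corresponding subgroup of index two, and put $\xi=\partial_w\beta$. Let $\bar\xi$ be the conjugate character of $H$, and put $c=\mathrm{cor}\,\xi$. Thus $c=\xi+\bar\xi$ on $H$, and $c(g)=\xi(g^2)$ for $g\notin H$. We have three facts.

1. $2\psi=0$, because $\beta$ splits over $F_g(\sqrt\pi)$ for every $g$.
2. If $g\notin H$ and $c(g)=0$, then $\beta_{F_g}=0$, so $\psi(g)=0$.
3. If $h\in H$ and $\xi(h)=\bar\xi(h)=0$, then $\beta_{F_h}=0$, so $\psi(h)=0$.

To prove $\ker c\subset\ker\psi$, it remains to treat $h\in H$ with $\xi(h)=\bar\xi(h)\ne0$. Choose $g\notin H$.

If $c(g)=0$, fact 2 applies to $g$ and to $gh$, so $\psi(h)=0$. If $c(g)\ne0$, then $\xi(g^2)=\bar\xi(g^2)\ne0$. Fact 3 then applies to $hg^{-2}$, so $\psi(h)=2\psi(g)=0$. Thus $\psi\in\langle c\rangle=N_v$.

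**Sufficiency.** Suppose $\alpha\in\mathrm{Br}(U)'$ satisfies the stated conditions but $\alpha\notin\mathcal B$. Choose a bad pair $(\sigma_a,\varphi)$ with positive weights at a stratum $z$. If $k$ is algebraically closed and $d\geq 2$, Section 5 lets us take $\mathrm{codim}\,z\le\min(3,d-1)$.

Define new weights $a'$ as follows. On a non-branch component, let $a_i'\in\{0,1\}$ have the parity of $a_i$. On the branch component, if there is one, put $a_i'=1$ when $a_i$ is odd. Otherwise let $a_i'\in\{0,2\}$ be congruent to $a_i$ modulo $4$.

We claim that $(\sigma_{a'},\varphi)$ is bad. The residues $\partial_{D_i}\alpha$ are killed by $2$, so (3) shows that the value of $\alpha$ is unchanged. In particular $a'\ne0$. The action on $\Omega$ is also unchanged. There are two cases.

* The pair acts transitively on $\Omega$. By Lemma 4.3 and the injectivity of corestriction over test fields, splitness means $(\mathrm{cor}_{L/K}\beta)(\sigma_a,\varphi)=0$. This depends only on $a$ modulo $2$.
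* The pair acts trivially on $\Omega$. Then $\sigma_a\sigma_{a'}^{-1}$ is the square of an element of $I_z$ acting trivially on $\Omega$. By Lemma 4.1, the values $\beta_\omega(\sigma_a,\varphi)$ are unchanged.

This proves the claim. Lemma 4.3 now gives a test field $F$ with $\beta_F=0$ and $\alpha_F\ne0$. It induces a multiple of some $v\in\mathcal V$, attached to a stratum of codimension at most that of $z$. In particular $F\supset K_v$.

Residues commute with corestriction, and $\partial_v\alpha\in N_v$. So $\alpha_{K_v}$ is the sum of an unramified class and a combination of the classes $\mathrm{cor}_{L_w/K_v}\beta$. The unramified class vanishes over $F$ since $\mathrm{Br}(\mathcal O_F)=0$. The corestrictions vanish over $F$ since $\beta_F=0$. Hence $\alpha_F=0$, a contradiction. ∎

## 7. Proof of Theorem D

We first note that (3) is always a character in $\varphi$. Indeed, conjugation shows that $q(\varphi)-1$ kills $\chi_{i,z}(\sigma_j)$. So $\varphi\mapsto\varepsilon(\varphi)\chi_{i,z}(\sigma_j)$ is a character of order at most $2$, trivial on $I_z$.

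Since $L=K$, a pair $(\sigma_a,\varphi)$ is split exactly when $\gamma_{z,a}(\varphi)=0$. By periodicity, (T) therefore says that
$$\chi_{z,a}\in\langle\gamma_{z,a}\rangle\quad\text{for all strata $z$ and all integer weights }a.\tag{4}$$
In codimension one this means $\chi_i=x_i\gamma_i$ for some $x_i\in\mathbb Z/n_i$.

**The congruences are necessary.** Let $J_z=\{1,2\}$. Work with $\ell$-primary parts, and assume $\mathrm{ord}\,\gamma_{1,z}\ge\mathrm{ord}\,\gamma_{2,z}$. Subtracting the tuple $x_1\gamma\in\mathcal C$, we may assume $\chi_1=0$. We must show that $\chi_{2,z}=0$.

Put $\delta=\gamma_{1,z}+\varepsilon\cdot\gamma_{1,z}(\sigma_2)$. The added character has order at most $2$ and is trivial on $I_z$. It vanishes unless $\gamma_{1,z}$ is nontrivial on $I_z$. Hence $\delta$ has the same order as $\gamma_{1,z}$.

For the weights $(a,1)$, condition (4) reads
$$\chi_{2,z}\in\langle\gamma_{2,z}+a\delta\rangle.$$
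The element $\delta$ has maximal order in $\langle\delta,\gamma_{2,z}\rangle$. So this group is $\langle\delta\rangle\oplus\langle\eta\rangle$, with $\eta=\gamma_{2,z}+a\delta$ for some $a$. Since $\mathrm{ord}\,\eta\le\mathrm{ord}\,\delta$, we get
$$\chi_{2,z}\in\langle\eta\rangle\cap\langle\eta+\delta\rangle=0.$$

**The congruences are sufficient.** They imply (R), because $n_z$ kills $\gamma_{i,z}(\sigma_j)=-\gamma_{j,z}(\sigma_i)$.

Let $y$ be any stratum and let $i,j\in J_y$ be distinct. Let $z$ be the component of $D_i\cap D_j$ through $y$. Suppose a multiple $\psi$ of $\gamma_i$ is trivial on $\Pi_z$. Then $\psi$ is unramified along this component and restricts to zero on it. So the character of $\Pi_y$ defined by $\psi$ factors through $\Pi_y/\overline{\langle\sigma_i,\sigma_j\rangle}$, the local group of that component at $y$, and is zero. It follows that $\mathrm{ord}\,\gamma_{i,y}$ divides $\mathrm{ord}\,\gamma_{i,z}$.

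The congruences $x\equiv x_i \pmod{\mathrm{ord}\,\gamma_{i,y}}$, $i\in J_y$, are therefore pairwise compatible. By the Chinese remainder theorem they have a common solution $x\in\mathbb Z$. Then $\chi_{y,a}=x\gamma_{y,a}$ for all $a$, which gives (4). ∎

## 8. Two examples

### 8.1. The rule for involution surfaces does not extend

Let $N$ be a power of $2$. Put $K=\mathbb C(x,y)$ and $L=\mathbb C(u,v)$, where $u^N=x$ and $v^N=y$. Let $W$ be the Weil restriction to $K$ of the conic $uX^2+vY^2=Z^2$. It is a form of $(\mathbb P^1)^{N^2}$.

**Proposition 8.1.** $\mathrm{Br}_{nr}(K(W)/\mathbb C)\cong\mathbb Z/N$.

*Proof.* Take $U=\mathbb G_m^2\subset\mathbb P^1\times\mathbb P^1$. Then $\pi_1(U)=\widehat{\mathbb Z}^2$ and $\mathrm{Br}(U)=H^2(\pi_1(U),\mu)=\mathbb Q/\mathbb Z$. The class $c$ has pairing $c\cdot\det(\sigma,\varphi)$. The cover $T$ corresponds to $N\widehat{\mathbb Z}^2$, and $\beta$ is the class of order two on this subgroup.

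All local pairings factor through $\pi_1(U)$, and at a corner of the boundary $\Pi_z\cong\pi_1(U)$. So we must test all pairs in $\widehat{\mathbb Z}^2$.

Let $\Lambda\subset\mathbb Z_2^2$ be the $2$-adic span of a pair. The pair is split exactly when the form of $\beta$ vanishes on $\Lambda\cap N\mathbb Z_2^2$, that is, when $\Lambda\not\supset N\mathbb Z_2^2$. This forces $2N$ to divide the determinant. The split pair $((1,1),(0,2N))$ has determinant exactly $2N$. So $\mathcal B=\frac1{2N}\mathbb Z/\mathbb Z$.

Finally, $\beta$ is the restriction of the class $1/(2N^2)$. Hence $\mathrm{cor}\,\beta=1/2$, and $\mathcal B/\mathrm{Am}\cong\mathbb Z/N$. ∎

Here $\mathcal B$ contains classes with residues of order $2N$, while all residues of $\beta$ and their corestrictions are killed by $2$. So the groups $N_v$ cannot replace condition (T), already for forms of $(\mathbb P^1)^4$ over a rational surface.

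### 8.2. A question of Auel, Böhning, von Bothmer and Pirutka

Theorem 2.6 of [ABBP] concerns conic bundles over a smooth projective threefold with $\mathrm{Br}[2]=H^3(\mathbb Z/2)=0$. Its hypotheses on the discriminant components $S_i$ are as follows.

* The general fibre over $S_i$ is a pair of lines, and the residue $\gamma_i$ is nontrivial.
* At most two components pass through a curve, and at most three through a point.
* The components are factorial where they meet.

Let $H\subset\bigoplus_i\mathbb Z/2$ be defined by $x_i=x_j$ whenever $S_i\cap S_j$ has a component along which $\gamma_i,\gamma_j$ are either both ramified, or both unramified with restrictions not both trivial.

The theorem says that $H/\langle(1,\dots,1)\rangle$ embeds in $\mathrm{Br}_{nr}[2]$, with equality under a further hypothesis on transversality and rank. Remark 2.7 of [ABBP] asks whether equality holds without it.

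**Proposition 8.2.** *Equality can fail without that hypothesis.*

*Proof.* Let $f,g,h$ be general quadratic forms on $\mathbb P^2_{\mathbb C}$, and $l$ a general linear form. With coordinates $(s:t)$ on $\mathbb P^1$, put
$$Q=h^2-fg,\qquad u=(f-l^2)t^2-2hst+gs^2 .$$
Consider the conic bundle $X_0^2=fX_1^2+uQX_2^2$ over $\mathbb P^2\times\mathbb P^1$. It is flat, and its class is $\beta=(f,uQ)$. As usual, forms of even bidegree are viewed as functions modulo squares.

The discriminant components $S_1=\{f=0\}$, $S_2=\{u=0\}$ and $S_3=\{Q=0\}$ are smooth. The residues are $\gamma_1=u$, $\gamma_2=f$ and $\gamma_3=f=g$ modulo squares. The residue $\gamma_3$ is nontrivial: on the smooth plane quartic $Q=0$, the divisor of $f$ is twice the sum of the four points $f=h=0$, which are not collinear.

We examine the three intersections.

* Along $S_1\cap S_2$, both $\gamma_1$ and $\gamma_2$ ramify. In particular they are nontrivial.
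* $S_1\cap S_3$ consists of the four lines $\{P\}\times\mathbb P^1$ with $f(P)=h(P)=0$. On each, $u=g(P)s^2-l(P)^2t^2$ is not a square, while $g$ is a nonzero square. None of these lines lies in $S_2$.
* On each component of $S_2\cap S_3$, $f$ is a nonzero square. This follows from the identity $fu=(ft-hs)^2-Qs^2-fl^2t^2$, since $flt$ vanishes at only finitely many points of $S_2\cap S_3$.

Thus the listed hypotheses hold. The first two items give $x_1=x_2=x_3$ on $H$, so $H/\langle(1,1,1)\rangle=0$.

Now let $\alpha=(f,Q)$. Since $fg=h^2-Q$ is a norm from $K(\sqrt Q)$, we also have $\alpha=(g,Q)$. The class $\alpha$ ramifies exactly along $S_3$, and $\alpha+\beta=(f,u)$ ramifies exactly along $S_1\cup S_2$. So $\alpha\notin\mathrm{Am}=\{0,\beta\}$.

Let $F$ be a test field with $\beta_F=0$ and centre $x\in\mathbb P^2\times\mathbb P^1$.

* If $x\notin S_3$, then $\alpha_F=0$ by purity.
* If $x\notin S_1\cup S_2$, then $\alpha_F=(\alpha+\beta)_F=0$ by purity.
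* Otherwise $x$ is a closed point, or a generic point, of $S_3\cap(S_1\cup S_2)$. One of $f,g$ is then a nonzero square in $\kappa(x)$. For generic points this was shown above; for closed points it holds because $f,g,h$ have no common zero. By Hensel's lemma that form is a square in $F$, so $\alpha_F=0$.

Proposition 3.3, which does not use normal crossings, now gives $\alpha\in\mathcal B$. Hence $\mathrm{Br}_{nr}[2]\neq0$. ∎

## References

[AM] M. Artin, D. Mumford, *Some elementary examples of unirational varieties which are not rational*, Proc. London Math. Soc. 25 (1972).

[ABBP] A. Auel, Chr. Böhning, H.-Chr. Graf von Bothmer, A. Pirutka, *Conic bundles with nontrivial unramified Brauer group over threefolds*, arXiv:1610.04995.

[Bo] F. Bogomolov, *The Brauer group of quotient spaces by linear group actions*, Izv. Akad. Nauk SSSR Ser. Mat. 51 (1987).

[BCS] M. Borovoi, J.-L. Colliot-Thélène, A. Skorobogatov, *The elementary obstruction and homogeneous spaces*, Duke Math. J. 141 (2008).

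[BT] F. Bruhat, J. Tits, *Groupes algébriques sur un corps local, III*, J. Fac. Sci. Univ. Tokyo 34 (1987).

[KT] A. Kresch, Yu. Tschinkel, *Brauer groups of involution surface bundles*, arXiv:1809.05458.

[KT2] A. Kresch, Yu. Tschinkel, *Unramified Brauer group of quotient spaces by finite groups*, arXiv:2401.08547.

[Li] W. Li, *On computation of unramified cohomology over non-closed fields*, arXiv:2606.29107.

[Lo] D. Loughran, *The number of varieties in a family which contain a rational point*, J. Eur. Math. Soc. 20 (2018).

[LA] G. Lucchini Arteche, *The unramified Brauer group of homogeneous spaces with finite stabilizer*, arXiv:1709.01170.

[MT] A. Merkurjev, J.-P. Tignol, *The multipliers of similitudes and the Brauer group of homogeneous varieties*, J. reine angew. Math. 461 (1995).

[P1] A. Pirutka, *Varieties that are not stably rational, zero-cycles and unramified cohomology*, Proc. Sympos. Pure Math. 97.2 (2018).

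[P2] A. Pirutka, *Cubic surface bundles and the Brauer group*, arXiv:2312.00144.

[Pr] G. Prasad, *A new approach to unramified descent in Bruhat–Tits theory*, arXiv:1611.07430.

[Se] J.-P. Serre, *Local Fields*, Springer, 1979.

[Xu] S. Xu, *Rationality of Brauer–Severi surface bundles over rational 3-folds*, arXiv:2409.08504.
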